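# Giant cycles in random complexes built over stationary point processes in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homological percolation asks at which radius a random Čech complex on a large torus acquires $k$-cycles that wrap around the torus. We locate this transition in high dimensions, for every fixed degree $k$. Normalize so that a unit ball holds one point on average. For the Poisson process and rational coefficients, the critical radius lies asymptotically between $k/(k+2)$ and $k/(k+1)$. The lower bound, together with a slightly larger upper bound valid over the integers, holds for all stationary weakly sub-Poisson processes. We also find the limits of the zeros of the mean Euler characteristic, which have been proposed as approximations to the thresholds. The approximation fails in every degree $k\ge2$. At the $j$th zero, giant cycles are already present in all degrees up to $2j-1$.

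## 1. Introduction

The topology of a random geometric complex is usually summarized by its Betti numbers. Yogeshwaran and Adler [15] found their growth rates over a wide class of stationary point processes. In the thermodynamic regime these numbers are proportional to the volume of the window and are dominated by small cycles. They therefore do not answer the basic question of percolation theory: when do cycles as large as the window appear?

This question was formulated for all degrees by Bobrowski and Skraba [3, 4]. Let $\mathbb T_n$ be the torus obtained by identifying opposite faces of $W_n=[-n^{1/d}/2,n^{1/d}/2]^d$. Given a point process $\Phi$ on $\mathbb R^d$, we regard $\Phi_n=\Phi\cap W_n$ as a subset of $\mathbb T_n$.

**Definition 1.1** (Čech complexes). The faces of $C(\Phi_n,r)$ are the nonempty subsets of $\Phi_n$ that lie in a closed ball of radius $r$ in $\mathbb T_n$.

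For large $n$ there is a natural map $\iota:C(\Phi_n,r)\to\mathbb T_n$, affine on faces. Under the nerve theorem it corresponds to the inclusion of the union of balls.

**Definition 1.2** (Giant cycles). A $k$-cycle is *giant* if its image under $\iota_*:H_k(C(\Phi_n,r))\to H_k(\mathbb T_n)$ is nonzero. The complex has *all giant $k$-cycles* if $\iota_*$ is onto.

Both the existence of a giant $k$-cycle and the presence of all of them are monotone in $r$. For the Poisson process, [4] proves that there are subcritical and supercritical phases, and that the threshold for $k=1$ is that of continuum percolation. Gorski [7] treats degree one on general manifolds. For some lattice models, Duncan, Kahle and Schweinhart [5] proved sharp transitions and used duality to locate the one in the middle degree. For Čech complexes in intermediate degrees, the only bounds we know come from comparison with ordinary percolation of the occupied and vacant sets.

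What has been available is a heuristic. Following earlier work in physics, such as [11], simulations in dimensions two to four [3] indicate that the threshold in degree $k$ is close to the $k$th zero of the mean Euler characteristic.

We study the problem in high dimensions, where degree one was settled by Penrose [12].

### 1.1. Some notation

Let $\omega_d$ be the volume of the unit ball, and $B_x(r)$ the ball of radius $r$ about $x$. All processes have intensity $\lambda=1/\omega_d$, so a ball of radius $r$ contains $r^d$ points on average.

We fix $k$ and $r$, take $d$ large, and then let $n\to\infty$. The phrase *with high probability* (w.h.p.) refers to the last limit.

Define
$$
R_0=0,\qquad R_k=\frac{1+R_{k-1}^2}{2},\qquad U_k=\left(\frac{k}{k+1}\cdot\frac{1+\sqrt{1-1/(2k)}}{2}\right)^{1/2},
$$
$$
V_0=1,\qquad V_k=\frac{(k+1)^{(k+1)/2}}{k^{k/2}},\qquad z_k=\frac{V_{k-1}}{V_k}.
$$
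The recursion gives $(1-R_k)^{-1}\ge(1-R_{k-1})^{-1}+\frac12$, so $R_k\ge k/(k+2)$.

| $k$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $R_k$ | 0.500 | 0.625 | 0.695 | 0.742 | 0.775 |
| $k/(k+1)$ | 0.500 | 0.667 | 0.750 | 0.800 | 0.833 |
| $U_k$ | 0.653 | 0.789 | 0.847 | 0.880 | 0.901 |
| $z_k$ | 0.500 | 0.770 | 0.844 | 0.881 | 0.904 |

### 1.2. A result sampler

Let $\Phi$ be stationary and weakly sub-Poisson, as defined in Section 2. This covers Poisson, determinantal and negatively associated processes. Statements I and II hold once $d\ge d_0(k,r)$, uniformly over this class.

**I. Subcritical regime.** If $r<R_k$, then w.h.p. there is no giant cycle in any degree $j\ge k$, with any coefficients (Theorem 3.1).

**II. Supercritical regime.** If $r>U_k$, then w.h.p. all giant $k$-cycles are present over $\mathbb Z$ (Theorem 4.1). For the Poisson process and rational coefficients, $r>k/(k+1)$ suffices (Theorem 4.2).

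**III. Euler characteristic.** For the Poisson process, the $j$th zero of the mean Euler characteristic tends to $z_j$ as $d\to\infty$ (Theorem 5.1). For $j\ge2$ and large $d$, the complex at this zero has all giant cycles over $\mathbb Q$ in every degree $k\le 2j-1$, and none in degrees $k\ge4j$ (Corollary 5.2).

For $k=1$, the Poisson bounds meet at the value $1/2$ given by [12]. For $k\ge2$ they do not meet, and we do not determine the limit of the critical radius. We conjecture that it is $k/(k+1)$ over $\mathbb Q$. Nor do we prove that the threshold converges as $n\to\infty$ for fixed $d$.

### 1.3. Some implications for topological data analysis

The Euler characteristic is much cheaper to compute than persistent homology, so it is tempting to read the birth times of global features from its zeros. In high dimensions this gives the wrong degree, by a factor that lies between about two and four. In terms of the mean number $r^d$ of points per ball, it overestimates each threshold with $k\ge2$ by a factor exponential in $d$.

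On the other hand, the scale of the thresholds is insensitive to the model. For every weakly sub-Poisson process in high dimension, the critical radius in degree $k$ is $1-\Theta(1/k)$. This contrasts with the sparse regime, where [15] shows that repulsion changes even the exponents.

Section 2 recalls what we need about point processes. Sections 3 and 4 treat the two regimes, and Section 5 the Euler characteristic. The Appendix proves a spectral estimate for random graphs.

## 2. Point processes

A simple stationary point process $\Phi$ of intensity $\lambda$ is *$\alpha$-sub-Poisson* if, for all $m$ and all Borel $B\subset(\mathbb R^d)^m$, the expected number of $m$-tuples of distinct points of $\Phi$ in $B$ is at most $\lambda^m|B|$. It is *$\nu$-sub-Poisson* if
$$
\mathbb P\{\Phi(B)=0\}\le e^{-\lambda|B|}
$$
for all bounded Borel $B\subset\mathbb R^d$. It is *weakly sub-Poisson* if it has both properties. Negatively associated processes, and determinantal processes with Hermitian kernels, are weakly sub-Poisson [2]. Both inequalities pass to $\Phi_n$ viewed on the torus.

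We use two geometric facts repeatedly. First, $\omega_{d-i}/\omega_d=e^{o(d)}$ for fixed $i$. Second, by Jung's theorem, a set of at most $k+1$ points with diameter at most $s$ lies in a ball of radius
$$
s\sqrt{k/(2(k+1))}. \tag{2.1}
$$

## 3. Absence of giant cycles

**Theorem 3.1.** Let $k\ge1$ and $r<R_k$. There is a $d_0(k,r)$ such that, if $d\ge d_0$ and $\Phi$ is $\alpha$-sub-Poisson, then w.h.p. $C(\Phi_n,r)$ has no giant $j$-cycle for any $j\ge k$ and any coefficients.

We shall deform $\iota$ so that it flattens all $j$-dimensional pieces of the complex outside small, well separated regions. The deformation rests on the following lemma.

**Lemma 3.2.** Suppose that $\operatorname{dist}(v_i,\operatorname{aff}\{v_0,\dots,v_{i-1}\})\ge h$ for $1\le i\le k$. Then every ball containing $v_0,\dots,v_k$ has radius at least $hR_k$.

*Proof.* We may take $h=1$. Let $\rho_i$ be the radius of the smallest ball containing $v_0,\dots,v_i$. Let $t$ be the distance from its center to $\operatorname{aff}\{v_0,\dots,v_{i-1}\}$. Then
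$$
\rho_{i-1}^2\le\rho_i^2-t^2\qquad\text{and}\qquad 1\le\rho_i+t .
$$
If $\rho_i\le1$, these give $\rho_{i-1}^2\le2\rho_i-1$, so $\rho_i\ge R_i$ by induction. If $\rho_i>1$, then $\rho_i>R_i$ because $R_i<1$. ∎

Fix $h\in(r/R_k,1)$ and an integer $T>k$ such that
$$
11T\,2^kh^{T-k}<\tfrac12. \tag{3.1}
$$
A point $v$ *leans on* a set $A$ if there is a $\tau\subset A$ with $1\le|\tau|\le k$ such that
$$
\operatorname{diam}(\tau\cup\{v\})\le2\qquad\text{and}\qquad \operatorname{dist}(v,\operatorname{aff}\tau)\le h .
$$
For $A\subset\Phi_n$, let $\operatorname{cl}A$ be the smallest subset of $\Phi_n$ that contains $A$ and contains every point of $\Phi_n$ leaning on it.

A face $\sigma$ with $|\sigma|\le k+1$ is *wild* if $|\operatorname{cl}\sigma|>T$. A point is *wild* if it is a vertex of a wild face. Join wild points at distance at most $6T$, and call the resulting components *clusters*.

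**Lemma 3.3.** If $d$ is large, then w.h.p. all clusters have diameter $O(\log n)$.

*Proof.* Each wild point $v_0$ has a *witness*. This is a sequence $v_0,\dots,v_T$ of distinct points of $\Phi_n$ such that each of $v_1,\dots,v_k$ is within distance $2$ of an earlier point, and each later point leans on its predecessors. A witness lies in $B_{v_0}(2T)$.

For a given $\tau$, the admissible positions of $v$ in the definition of leaning have $\lambda$-weighted volume at most
$$
\theta=\max_{0\le i<k}\ \lambda\,\omega_i2^i\,\omega_{d-i}h^{d-i}=h^de^{o(d)} .
$$
Given $v_0$, the possible witnesses therefore have weighted volume at most
$$
q=(k2^d)^k\big((T+1)^k\theta\big)^{T-k}.
$$
By (3.1), $q(11T)^d\le\frac12$ for large $d$.

Suppose that a cluster has diameter greater than $11Tm$, and take a path in it joining two points that far apart. Let $y_1$ be its first point. Let $y_{i+1}$ be the successor of the last point of the path within distance $5T$ of $y_i$. This gives wild points $y_1,\dots,y_m$ at mutual distances greater than $5T$, with $|y_{i+1}-y_i|\le11T$.

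Their witnesses are disjoint. Since $\Phi$ is $\alpha$-sub-Poisson, the expected number of such systems of witnesses is at most
$$
\lambda n\,q^m(11T)^{d(m-1)}\le\lambda n2^{-m}.
$$
Take $m=\lceil2\log_2n\rceil$. ∎

*Proof of Theorem 3.1.* Order $\Phi_n$ arbitrarily. If a face $\sigma$ has $|\sigma|\le k+1$ and is not wild, let $p(\sigma)$ be the first point of $\operatorname{cl}\sigma$. For every other face, let $p(\sigma)$ be its first vertex. In all cases $p(\sigma)$ is within $2T$ of every vertex of $\sigma$.

Let $\mathcal R$ be the complex whose faces are the subsets of $\Phi_n$ of diameter at most $4T+2$. Then $p$ is a simplicial map from the barycentric subdivision of $C(\Phi_n,r)$ to $\mathcal R$. Its composition with the affine map $\mathcal R\to\mathbb T_n$ stays within a bounded distance of $\iota$. For large $n$ the two maps are therefore homotopic.

Let $z$ be a $j$-cycle with $j\ge k$. Its subdivision is a combination of flags
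$$
\sigma_0\subset\dots\subset\sigma_j,\qquad \sigma_i=\{v_0,\dots,v_i\}.
$$
Since $r<hR_k$, Lemma 3.2 gives an $i\le k$ for which $v_i$ leans on $\sigma_{i-1}$. Hence $\operatorname{cl}\sigma_{i-1}=\operatorname{cl}\sigma_i$.

If this closure has at most $T$ points, then $p(\sigma_{i-1})=p(\sigma_i)$. The flag is then mapped to zero in the oriented chain complex of $\mathcal R$. Otherwise $v_0$ is wild, and the image of the flag lies within $3T$ of $v_0$.

Thus the image of $z$ is a sum of chains, one for each cluster, each supported within $3T$ of its cluster. These chains have disjoint vertex sets, so each is a cycle. By Lemma 3.3, w.h.p. each lies in a ball of radius $O(\log n)$, and is therefore null-homologous in $\mathbb T_n$. ∎

## 4. Existence of giant cycles

**Theorem 4.1.** Let $k\ge1$ and $r>U_k$. There is a $d_0(k,r)$ such that, if $d\ge d_0$ and $\Phi$ is $\nu$-sub-Poisson, then w.h.p. $C(\Phi_n,r)$ has all giant $k$-cycles over $\mathbb Z$, and hence over every field.

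**Theorem 4.2.** Let $k\ge1$ and $r>k/(k+1)$. There is a $d_0(k,r)$ such that, if $d\ge d_0$ and $\Phi$ is Poisson, then w.h.p. $C(\Phi_n,r)$ has all giant $k$-cycles over $\mathbb Q$.

We make two comments before giving the proofs.

**Remark 4.3.** (1) A regular $k$-simplex of circumradius $r$ has height $r(k+1)/k$. So $k/(k+1)$ is the radius at which the facets of such a simplex begin to have many other cofaces. This is the basis of our conjecture.

(2) Both proofs control only pairwise distances. They therefore apply to the Vietoris–Rips complex with edge length $s$, with $r$ replaced by (2.1). So does Theorem 3.1 in degree $k$, since the $k$-skeleton of that complex lies in the corresponding Čech complex.

### 4.1. Topological preliminaries

Write $\mathbb T_n=\mathbb T'\times\mathbb T''$, where the factors have dimensions $k+1$ and $D=d-k-1$. Write points as $x=(x',x'')$.

Given constants $a,\delta>0$, divide $\mathbb T'$ into cubes of side $\ell\in[\delta/2,\delta]$. A *cell* is a face, of any dimension, of one of these closed cubes. For a cell $F$, put
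$$
Q_F=\{x':\operatorname{dist}_\infty(x',F)<\ell/2\},\qquad Z_F=Q_F\times B_0(2a).
$$
For large $n$ the sets $Z_F$ are convex, and they increase with $F$. Also $\operatorname{diam}Q_F\le2\delta\sqrt{k+1}$.

A *filling* over a family of cubes is an augmentation preserving chain map $\phi$ from the $k$-skeleton of their union to $C(\Phi_n,r)$, such that all vertices of $\phi(F)$ lie in $Z_F$.

**Lemma 4.4.** There is a $q_k>0$ with the following property. Suppose that cubes are labelled good or bad, that any $t$ pairwise disjoint cubes are all bad with probability at most $q_k^t$, and that there is always a filling over the good cubes. Then w.h.p. the image of $\iota_*$ contains the class of the torus spanned by the first $k$ coordinate directions.

*Proof.* Let $N$ be the number of cubes along a side. Consider paths of distinct cubes in which consecutive cubes share a facet. A path of $t$ cubes contains at least $t/3^{k+1}$ pairwise disjoint ones. The probability that some path of $t=\lfloor N/2\rfloor$ cubes is entirely bad is therefore at most
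$$
N^{k+1}(2k+2)^tq_k^{t/3^{k+1}} .
$$
This tends to zero if $q_k$ is small. Assume that there is no such path.

Number the layers of cubes $0,\dots,N-1$ by the last coordinate of $\mathbb T'$. Let $\mathcal D$ consist of layer $0$, together with the cubes reachable from layer $1$ by an entirely bad path that avoids layer $0$. Then $\mathcal D$ does not reach the last layer.

The boundary of the sum of the cubes in $\mathcal D$ is $z-z_0$, where $z_0$ is the bottom of layer $0$ and $z$ is made of facets of good cubes. Thus $z$ is a cycle in the required class. The chain map $\iota_*\phi$ and the inclusion into $\mathbb T'\times\{0\}$ are both carried by the convex sets $Z_F$. By the acyclic carrier theorem, $\iota_*\phi(z)$ is homologous to $z$. ∎

The coordinate $k$-tori form a basis of $H_k(\mathbb T_n)$, and we may permute coordinates. It therefore suffices, for each theorem, to verify the hypotheses of Lemma 4.4.

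### 4.2. Sub-Poisson processes

The next lemma is due to Meshulam [10]. We include a proof because we need it for infinite graphs.

**Lemma 4.5.** If every set of at most $2k$ vertices of a nonempty graph has a common neighbour, then its clique complex $X$ has $\tilde H_j(X;\mathbb Z)=0$ for $j\le k-1$.

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $X'$ be the clique complex after adding one edge $uv$. The graph on the common neighbours of $u$ and $v$ satisfies the hypothesis for $k-1$. If $L$ is its clique complex, then
$$
H_j(X',X)\cong\tilde H_{j-2}(L)=0\qquad (j\le k).
$$
So $X\to X'$ is injective on reduced homology in degrees at most $k-1$. The enlarged graph still satisfies the hypothesis. After finitely many such additions, any given cycle lies in a simplex and hence bounds. ∎

*Proof of Theorem 4.1.* Put $m=2k$ and $g=1-\sqrt{1-1/m}$. Then $mg<0.6$ and
$$
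\frac{1-g}{1-mg^2}=\frac{1+\sqrt{1-1/m}}2 .
$$
Since $r>U_k$, we can choose $a$ with $a^2(1-mg^2)>1$ and $\frac k{k+1}a^2(1-g)<r^2$. Next choose $\eta,\delta>0$ so small that, with $\kappa=mg^2/(1-2m\eta)$,
$$
a^2(1-\kappa)>1,\qquad 0<\frac{mg}{1-2m\eta}\le\frac34,
$$
and
$$
\frac{k}{2(k+1)}\Big[2a^2\big((1+\eta)^2-g+\eta\big)+4(k+1)\delta^2\Big]\le r^2. \tag{4.1}
$$

*Step 1: an abstract template.* For every cell $F$ of dimension at most $k$, we construct a finite graph $H_F$ and a chain $\psi(F)$ in its clique complex, with $\partial\psi(F)=\psi(\partial F)$. For a $0$-cell we take a single vertex.

For a higher cell, start from the union of the graphs of its proper faces. For each set of at most $m$ vertices, add a new vertex joined to exactly that set, whose members we call its *parents*. Repeat this indefinitely. By Lemma 4.5, $\psi(\partial F)$ bounds a chain $\psi(F)$ in the resulting clique complex. Keep only the new vertices of this chain and their new ancestors, and say that they *belong* to $F$.

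We use the same construction for all translates of a cell. Call two template vertices *related* if they belong to cells of a common cube. Each vertex is related to at most $M=M(k)$ vertices. The parents of $v$ are related to $v$ and to each other. Any vertex related to $v$ is also related to its parents.

*Step 2: good cubes.* For $c\in\mathbb R^D$ with $|c|^2\le\kappa$, and $\mathbf e=(e_1,\dots,e_M)$ with $|e_i|\le2$, let
$$
E(c,\mathbf e,\zeta)=\big\{u\in\mathbb R^D:\ \big||u|-1\big|\le\zeta,\ \ |\langle u-c,e_i\rangle|\le\zeta\text{ for all }i\big\}.
$$
A $0$-cell $y$ is *good* if $\Phi_n$ meets $Q_y\times aE(c,\mathbf e,\eta/4)$ for every $(c,\mathbf e)$. A cube is good if all its corners are good.

Let $\xi$ be uniform in the ball of radius $\sqrt{1-|c|^2}$. As $D\to\infty$, its norm concentrates at that radius, and its inner products with $c$ and the $e_i$ concentrate at zero, uniformly in $(c,\mathbf e)$. So, for large $D$, the set $E(c,\mathbf e,\eta/8)$ contains $c+\xi$ with probability at least $\frac12$. Consequently
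$$
\lambda\,|Q_y\times aE(c,\mathbf e,\eta/8)|\ge\tfrac12\lambda\ell^{k+1}\omega_D\big(a^2(1-\kappa)\big)^{D/2}\ge e^{c_1D}
$$
for some $c_1>0$.

The parameters $(c,\mathbf e)$ have an $(\eta/50)$-net with $e^{O(D)}$ elements. Every set $E(\cdot,\cdot,\eta/4)$ contains the set $E(\cdot,\cdot,\eta/8)$ of a nearby net point. The boxes $Q_y$ are disjoint and $\Phi$ is $\nu$-sub-Poisson. Hence any $t$ distinct $0$-cells are all bad with probability at most
$$
\big(e^{O(D)}\exp(-e^{c_1D})\big)^t .
$$
For large $d$ this gives the probability bound required by Lemma 4.4.

*Step 3: embedding the template.* Take the template vertices belonging to cells of good cubes, one at a time, with parents before children. To a vertex $v$ belonging to $F$ we assign a point $x_v\in\Phi_n\cap Z_F$. Writing $u_v=x_v''/a$, we maintain the conditions
$$
\big||u_v|-1\big|\le\eta/4,\qquad
\langle u_v,u_w\rangle\ge
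\begin{cases} g-\eta,& v,w\text{ adjacent},\\ -\eta,& v,w\text{ related}.\end{cases} \tag{4.2}
$$

If $v$ has no parents, put $c=0$. Otherwise, let $u_1,\dots,u_t$ be the vectors of its parents, so that $t\le m$. Let $c_0$ be the point of their convex hull nearest to the origin. By (4.2), $|c_0|^2\ge1/m-2\eta$. By the nearest point property, $\langle c_0,u_i\rangle\ge|c_0|^2$ for each $i$. Put $c=gc_0/|c_0|^2$. Then
$$
|c|^2\le\kappa,\qquad\langle c,u_i\rangle\ge g,\qquad c=\sum_i\beta_iu_i\ \text{ with }\ \beta_i\ge0,\ \sum_i\beta_i\le\tfrac34 .
$$
In particular $\langle c,u_w\rangle\ge-3\eta/4$ for every previously placed $w$ related to $v$.

Let $\mathbf e$ list these vectors $u_w$, padded with zeros. For a corner $y$ of $F$, choose $x_v$ in $Q_y\times aE(c,\mathbf e,\eta/4)$. This is possible because $y$ is good, and it preserves (4.2).

By (4.1), (4.2) and Jung's theorem, every clique of $H_F$ with at most $k+1$ vertices is sent to a face of $C(\Phi_n,r)$. The image of $\psi$ is therefore a filling, and Lemma 4.4 applies. ∎

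### 4.3. Further results for the Poisson process

For the Poisson process we replace the explicit template by a spectral argument. We use Garland's criterion [6], in the form given by Ballmann and Świątkowski [1, Theorem 2.5]:

> Let $X$ be a finite pure $j$-dimensional complex, $j\ge2$. Suppose that the link of every $(j-2)$-face is a connected graph whose random walk matrix has second largest eigenvalue less than $1/j$. Then $H^{j-1}(X;\mathbb Q)=0$.

Kahle [8] applied this criterion to random clique complexes. The closest precursor of the next lemma is the work of Liu, Mohanty, Schramm and Yang [9], who analysed links in two-dimensional random geometric complexes on high-dimensional spheres.

For $g\in(0,1)$ and $i\ge0$, put
$$
\kappa_i=\frac{ig^2}{1+(i-1)g},\qquad g_i=\frac{g-\kappa_i}{1-\kappa_i}=\frac{g}{1+ig}.
$$
Direct calculation gives
$$
g_i<\frac1{i+1},\qquad 1-\kappa_{i+1}=(1-\kappa_i)(1-g_i^2),\qquad 1-\kappa_k=(1-g)\frac{1+kg}{1+(k-1)g}. \tag{4.3}
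$$

**Lemma 4.6.** Fix $k$, $g$ and $a$ with $a^2(1-\kappa_k)>1$. Take a homogeneous Poisson process on $S^{D-1}$ with $\mu=a^De^{o(D)}$ points on average. Join $u$ and $u'$ when
$$
g\le\langle u,u'\rangle\le g+D^{-2}.
$$
With probability tending to one as $D\to\infty$, the clique complex has zero reduced rational homology in degrees at most $k-1$.

*Proof.* Fix $0\le i\le k-1$ and pairwise adjacent unit vectors $u_1,\dots,u_i$. Let $\Omega$ be the set of unit vectors adjacent to all of them, with normalized surface measure. For $i=0$ this is the whole sphere. Write $u\in\Omega$ as
$$
u=\alpha+\sqrt{1-|\alpha|^2}\,\theta,
$$
where $\alpha\in\operatorname{span}(u_1,\dots,u_i)$ and $\theta$ is a unit vector orthogonal to this span. Then $\theta$ is uniform on a sphere $S^{D-i-1}$ and is independent of $\alpha$.

*The continuous link.* The Gram matrix of $u_1,\dots,u_i$ has off-diagonal entries $g+O(D^{-2})$. Hence $\langle\alpha,\alpha'\rangle=\kappa_i+O(D^{-2})$ for all $u,u'\in\Omega$, including $u=u'$.

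It follows that $u$ and $u'$ are adjacent exactly when $\langle\theta,\theta'\rangle$ lies in an interval $J(\alpha,\alpha')$. This interval is within $O(D^{-2})$ of $g_i$, and has length $D^{-2}(1-\kappa_i)^{-1}(1+O(D^{-2}))$.

The density $\varrho(t)$ of $\langle\theta,\theta'\rangle$ is proportional to $(1-t^2)^{(D-i-3)/2}$. It changes by a factor $1+O(1/D)$ across these intervals. So, uniformly in $\alpha$ and $\alpha'$,
$$
\int_{J(\alpha,\alpha')}\varrho(t)\,dt=p_i\big(1+O(1/D)\big),\qquad p_i:=\frac{\varrho(g_i)}{D^2(1-\kappa_i)}=(1-g_i^2)^{D/2}e^{o(D)}. \tag{4.4}
$$

Let $K$ be the adjacency kernel on $\Omega$. By the Funk–Hecke formula, it preserves the space of functions $f(\alpha)Y(\theta)$, for each spherical harmonic $Y$ of degree $l$. It acts on $f$ by the kernel
$$
\int_{J(\alpha,\alpha')}G_l(t)\varrho(t)\,dt,
$$
where $G_l$ is the Gegenbauer polynomial normalized by $G_l(1)=1$.

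Laplace's formula states that $G_l(t)=\mathbb E\big(t+\sqrt{-1}\sqrt{1-t^2}\,\xi\big)^l$, where $\xi$ is one coordinate of a uniform point of $S^{D-i-2}$. For all $l\ge1$, it gives
$$
|G_l(t)|\le\big(t^2+(D-i-1)^{-1}\big)^{1/2}.
$$
For $l=0$ we use (4.4) instead. Together these show that
$$
\|K-p_i\|_{L^2(\Omega)\to L^2(\Omega)}\le(g_i+o(1))\,p_i. \tag{4.5}
$$

*The random link.* Applying (4.4) successively, we see that $\Omega$ occupies a fraction $(1+o(1))\prod_{t<i}p_t$ of the sphere. The number of Poisson points in $\Omega$ thus has a mean $N\le\mu$ that satisfies, by (4.3),
$$
Np_i=\big(a^2(1-\kappa_{i+1})\big)^{D/2}e^{o(D)}\ge e^{c_2D}
$$
for some $c_2>0$.

Condition on this number, which lies in $[N/2,2N]$ except with doubly exponentially small probability. Apply Lemma A.1 with a fixed $\gamma\in(g_i,1/(i+1))$ and a small $\varepsilon$. Except with probability $2e^{-D^2}$, the graph on the Poisson points in $\Omega$ is nonempty, has no isolated vertices, and has second eigenvalue less than $1/(i+1)$. In particular it is connected.

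By the Mecke formula, the expected number of cliques with at most $k-1$ vertices whose link fails this description is at most $2e^{-D^2}\sum_{i<k}\mu^i=o(1)$.

Suppose that none fails. The case $i=0$ shows that the complex is nonempty and connected. Every clique with at most $k$ vertices extends to a larger one, so the $j$-skeleton is pure for $j\le k$. Garland's criterion, applied to the $j$-skeleton for $2\le j\le k$, completes the proof. ∎

*Proof of Theorem 4.2.* Since $r>k/(k+1)$, we can choose $b$ with
$$
\frac k{k+1}<b<\frac{k+1}k\,r^2 .
$$
Put $a^2=b/(1-g)$. By (4.3), $a^2(1-\kappa_k)>1$ if $g$ is close enough to $1$. Fix such a $g$.

For a cell $F$, consider the points $x\in\Phi_n$ with $x'\in Q_F$ and $a\le|x''|\le a(1+1/D)$. Their directions $x''/|x''|$ form a homogeneous Poisson process on $S^{D-1}$ with mean $a^De^{o(D)}$. Join them as in Lemma 4.6, and let $X_F$ be the $k$-skeleton of the clique complex. The complexes $X_F$ increase with $F$.

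Joined points are at squared distance at most $2b+4(k+1)\delta^2+o(1)$. So Jung's theorem gives $X_F\subset C(\Phi_n,r)$, if $\delta$ is small and $d$ is large.

Call a cube good if $X_F$ has zero reduced rational homology in degrees at most $k-1$ for each of its cells $F$. By Lemma 4.6, a cube is bad with probability less than $q_k$ once $d$ is large. Pairwise disjoint cubes have independent labels.

Over the good cubes, define $\phi$ by induction on dimension. For a $0$-cell choose a vertex of $X_F$. For a higher cell choose a rational chain $\phi(F)$ in $X_F$ with boundary $\phi(\partial F)$. This is a filling, and Lemma 4.4 applies. ∎

## 5. The Euler characteristic

Let $\Phi$ be Poisson. For $n$ large, the Mecke formula gives $\mathbb E\chi(C(\Phi_n,r))=\lambda n\,\chi_d(r)$, where
$$
\chi_d(r)=\sum_{i\ge0}(-1)^if_i(r).
$$
Here $f_0=1$, and $f_i(r)$ is $\lambda^i/(i+1)!$ times the volume of the set of $(x_1,\dots,x_i)$ for which $0,x_1,\dots,x_i$ lie in a ball of radius $r$. By scaling, $f_i(r)=f_i(1)r^{id}$.

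**Theorem 5.1.** Fix $j\ge1$. For large $d$, the function $\chi_d$ has at least $j$ positive zeros. The $j$th smallest, $t_j(d)$, converges to $z_j$ as $d\to\infty$.

*Proof.* Put $x_0=0$. If $x_0,\dots,x_i$ lie in a ball of radius $r$ and have centroid $\bar x$, then
$$
\sum_{l=0}^i|x_l-\bar x|^2\le(i+1)r^2 .
$$
This inequality defines an ellipsoid in $\mathbb R^{id}$ of volume $(i+1)^{d/2}\omega_{id}((i+1)r^2)^{id/2}$. Stirling's formula gives $\omega_{id}/\omega_d^i\le(e\sqrt d)^i\,i^{-id/2}$. Hence, for all $i$,
$$
f_i(r)\le\frac{(e\sqrt d)^i}{(i+1)!}\,(V_ir^i)^d. \tag{5.1}
$$
The prefactors in (5.1) sum to $e^{o(d)}$.

For a lower bound, fix $i$ and $r'<r$. Let $h_1,\dots,h_i$ be the successive heights of a regular $i$-simplex of circumradius $r'$. Their product is $V_i(r')^i$.

Choose $x_1,\dots,x_i$ in turn, as follows. The projection of $x_l$ on the affine hull of the earlier points is to lie within $\eta$ of their centroid. Its distance from this hull is to lie within $\eta$ of $h_l$. The choices for $x_l$ have weighted volume at least $h_l^de^{-o(d)}$. For small $\eta$ the resulting simplex is nearly regular and lies in a ball of radius $r$. Letting $r'\uparrow r$ and using (5.1), we obtain
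$$
f_i(r)^{1/d}\to V_ir^i. \tag{5.2}
$$

Expanding the logarithms in the definition of $z_i$ gives
$$
-2\log z_i=\sum_{l\ge1}\frac1{l(2l-1)\,i^{2l-1}}. \tag{5.3}
$$
So $z_i$ increases strictly to $1$. Put $z_0=0$. If $z_j<r<z_{j+1}$, the sequence $V_ir^i$ has its unique maximum at $i=j$ and tends to zero. By (5.1) and (5.2), $f_j(r)$ then exceeds the sum of all the other $f_i(r)$ for large $d$.

It follows that $\chi_d(r)$ has sign $(-1)^j$. Also, by Rouché's theorem, the entire function $\sum_i(-1)^if_i(1)\Lambda^i$ has exactly $j$ zeros in the disc $|\Lambda|<r^d$. Applying the sign statement just below and just above each of $z_1,\dots,z_j$ accounts for all of these zeros, with one near each $z_i$. ∎

**Corollary 5.2.** Fix $j\ge2$. For all large $d$, the Poisson complex $C(\Phi_n,t_j(d))$ has the following properties w.h.p.

1. It has all giant $k$-cycles over $\mathbb Q$ for every $k\le2j-1$.
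2. It has no giant $k$-cycle for any $k\ge4j$.
3. If $j\ge4$, it has all giant $j$-cycles over $\mathbb Z$, and hence over every field.

The same holds at every radius in a neighbourhood of $z_j$ that does not depend on $d$.

*Proof.* By (5.3), for $j\ge2$,
$$
\frac1{2j}<-\log z_j\le\frac1{2j}+\frac1{9j^3}<\frac1{2j}+\frac1{8j^2}.
$$
Therefore
$$
\frac{2j-1}{2j}<z_j<\frac{2j}{2j+1}\le R_{4j}.
$$
The first two claims now follow from Theorems 3.1, 4.2 and 5.1, and monotonicity in $r$.

For $j\ge4$, we have
$$
-2\log U_j\ge\frac1j-\frac1{2j^2}+\frac1{3j^3}-\frac1{4j^4}+\frac1{8j}>\frac1j+\frac{8}{45j^3}\ge-2\log z_j .
$$
So $U_j<z_j$, and Theorem 4.1 gives the third claim. ∎

## Appendix

The following estimate was used for the links in Lemma 4.6.

**Lemma A.1.** Fix $\gamma\in(0,1)$, $\varepsilon\in(0,\frac12)$ and $c,C>0$. Let $K$ be a symmetric $\{0,1\}$-valued kernel on a probability space, and let $p\in(0,1]$. Assume that
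$$
\Big|\int K(u,u')\,du'-p\Big|\le\varepsilon p\quad\text{for all }u,\qquad \|K-p\|_{L^2\to L^2}\le\gamma p .
$$
Let $x_1,\dots,x_M$ be independent samples, where $M\le e^{CD}$ and $Mp\ge e^{cD}$. Join $s\ne t$ if $K(x_s,x_t)=1$.

If $D$ is large, then with probability at least $1-e^{-D^2}$ the graph has no isolated vertices, and its random walk matrix has second largest eigenvalue at most $\gamma(1+\varepsilon)^3/(1-2\varepsilon)$.

*Proof.* Call a probability *negligible* if it is at most $\exp(-e^{c'D})$ for some $c'>0$. By Chernoff's inequality, all degrees lie in $[(1-2\varepsilon)Mp,\,3Mp]$ except with negligible probability.

We use the matrix Chernoff inequality with intrinsic dimension [13, Theorem 7.2.1], in the following form. Let $v_1,\dots,v_m$ be independent random vectors with $|v_t|^2\le L$ and $\|\sum_t\mathbb E\,v_t\otimes v_t\|\le\mu$. If $L/\mu\le\varepsilon\le1$, then
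$$
\mathbb P\Big\{\Big\|\sum_tv_t\otimes v_t\Big\|>(1+\varepsilon)\mu\Big\}\le2\Big(\frac{mL}\mu+1\Big)e^{-\varepsilon^2\mu/(3L)}. \tag{A.1}
$$
The bound does not involve the ambient dimension, so it extends to Hilbert space by finite rank approximation.

Put $\bar K=K-p$ and $M'=(1+\varepsilon)M/2$. Fix $S\subset\{1,\dots,M\}$ with $|S|,|S^c|\le M'$, and let
$$
B_S=\big(\bar K(x_s,x_t)\big)_{s\in S,\ t\notin S}.
$$

First apply (A.1) to the functions $\bar K(x_s,\cdot)$, $s\in S$, with $L=3p$ and $\mu=M'\gamma^2p^2$. Except with negligible probability, their Gram matrix $\Gamma$ satisfies
$$
\|\Gamma\|\le(1+\varepsilon)M'\gamma^2p^2 .
$$

Now condition on $(x_s)_{s\in S}$. The columns of $B_S$ are independent, with second moment matrix $\Gamma$. Replace by zero any column of squared norm greater than $4Mp$. This can only decrease the second moment matrix, and it changes nothing when all degrees are at most $3Mp$. Apply (A.1) again, with $L=4Mp$ and $\mu=(1+\varepsilon)(M'\gamma p)^2$. Except with negligible probability,
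$$
\|B_S\|\le(1+\varepsilon)M'\gamma p=\tfrac12(1+\varepsilon)^2\gamma Mp .
$$

Next choose $S$ uniformly at random. The size condition fails with negligible probability, and $\|B_S\|\le M$ always. By Markov's inequality, except with negligible probability over the sample,
$$
\mathbb E_S\|B_S\|\le\tfrac12(1+\varepsilon)^3\gamma Mp .
$$

Let $A$ be the adjacency matrix, and let $y$ be a vector with $\sum_sy_s=0$. Then
$$
y^{\mathsf T}Ay\le\sum_{s\ne t}\bar K(x_s,x_t)y_sy_t=4\,\mathbb E_S\big[y_S^{\mathsf T}B_Sy_{S^c}\big]\le2|y|^2\,\mathbb E_S\|B_S\|\le(1+\varepsilon)^3\gamma Mp\,|y|^2 .
$$
Also $\sum_s\deg(s)y_s^2\ge(1-2\varepsilon)Mp\,|y|^2$. The Courant–Fischer theorem completes the proof. ∎
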